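\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\sref}[1]{\S~\ref{sec:#1}}
\newcommand{\fref}[1]{Figure~\ref{fig:#1}}
\newenvironment{code}{\begin{list}{}{\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}}}{\end{list}}
\newcommand{\s}{\hspace*{3ex}}
\newcommand{\kw}[1]{\texttt{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Time}{\mathsf{Time}}
\newcommand{\Mem}{\mathsf{Mem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{How to Run Dominated CFTP with Read-Once Randomness, and at What Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-40pt}
\begin{abstract}
Wilson showed that coupling from the past (CFTP) with independent random maps can be run from a read-once stream of coins, at a constant-factor cost in time and memory. For the dependent maps of dominated CFTP his protocol has infinite expected running time, and he asked for one with finite expected time. We give such a protocol. If the mean coalescence time is $\tau$, then for any $\lambda\ge1$ it returns a perfect sample in expected time $O(\lambda\tau)$, with an expected peak memory of $O(1+\tau/\lambda)$ states and maps. We prove that this trade-off is optimal among exact black-box protocols, so the constant-factor theorem fails without independence. More generally, the protocol can be tuned to be minimax optimal, up to constants, for every law of the coalescence time and every price of memory. We also show that a fixed bound on the number of stored states and maps can force infinite expected time.
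\end{abstract}

\section{Introduction}

Coupling into and from the past (CIAFTP), also called dominated CFTP, creates its random maps in one order and uses them in the opposite order. A program that cannot read its coins a second time therefore seems obliged to store all the maps. We show that it can forget nearly all of them and still produce a perfect sample in finite expected time, and we determine how much time the forgetting must cost.

Coupling from the past \citep{pw} samples from the stationary law of a Markov chain by composing random maps, from further and further back, until the state at time $0$ is determined. The main result of \citet{wilson} is that this can be done with read-once coins, losing only a constant factor in expected time and memory, under three conditions: the maps are i.i.d., the whole sample is obtained after finitely many maps, and evaluating a map at a state does not disturb the detection of coalescence. The first condition excludes CIAFTP \citep{kendall98,km}, where the maps are driven by a second Markov chain, the reference chain. Wilson gave a read-once protocol for this case too, but its expected running time is infinite, and he posed the problem of making it finite.

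We remove the independence condition. Below, time is the number of calls to the subroutines supplied by the application, and memory is the largest number of \emph{objects} (states, maps, or bounding sets) held at one moment.

\medskip
\noindent{\textbf{Main Result:}\ \itshape
Consider versions of CIAFTP that produce the whole sample after finitely many maps, and let $\tau$ denote the mean coalescence time.
\begin{enumerate}
\item For any $\lambda\ge1$, every such version can be run exactly from a read-once stream of coins, with expected time $O(\lambda\tau)$ and expected memory $O(1+\tau/\lambda)$.
\item This is optimal. An exact read-once black-box protocol that guarantees expected time $A$ and expected memory $B$, whenever the mean coalescence time is at most $\tau$, has $AB=\Omega(\tau^2)$.
\item There is a version, with a reversible reference chain and with all moments of the coalescence time finite, on which every exact protocol that holds a bounded number of opaque objects has infinite expected time.
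\end{enumerate}
All implied constants are absolute.}
\medskip

The case $\lambda=1$ of part 1 is achieved by storing everything. At the other end, $\lambda=\tau$ gives \emph{constant} expected memory and expected time $O(\tau^2)$. This answers Wilson's question positively when memory is measured in expectation, and part 3 shows that the answer is negative if one insists on a fixed number of objects, as in his own protocols. The sample is exact for every $\lambda$, so an estimate of $\tau$ is needed only for tuning. We assume no monotonicity, regeneration, drift condition or uniform ergodicity.

With re-readable coins, expected time $O(\tau)$ and expected memory $O(\sqrt\tau)$ can be had together (see \sref{background}). Part 2 therefore shows that Wilson's constant-factor conclusion is false for dependent maps. This lower bound allows the protocol to compress its data and to feed pseudorandom coins to the subroutines. When the maps are known to be i.i.d., Wilson's protocol remains the better choice.

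CIAFTP has found many uses since the question was asked; see for example \citet{kendall04}, \citet{ck} and \citet{fh}. We know of no earlier answer to the question itself. The closest work concerns samplers that run a regenerative chain forwards \citep{agt,hr,flegal}. Like Wilson's protocol, these samplers choose the age of the sample and then use rejection to find a path of that age, and the expected time is infinite for the same reason. \citet{ldl} obtain finite expected time when every state jumps to an atom with probability at least a known constant, which implies uniform ergodicity. In complexity theory, machines that re-read each coin a bounded number of times can be simulated approximately with read-once coins. This can be done with a pseudorandom generator \citep{inw}, or by rejection sampling with only constant-factor extra space but time exponential in the space \citep{chw}. Our analysis shares one idea with \citet{wilson} and \citet{chw}: a rejection loop that is entered with probability $p$ and succeeds with probability $p$ costs one trial on average. The new step is to remember a short piece of the path, chosen so that these costs become summable.

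We fix notation in \sref{background}. The protocol is given in \sref{protocol} and analyzed in \sref{performance}, which proves part 1. Part 3 is proved in \sref{bounded}. In \sref{optimal} we prove part 2, and then show that the protocol is optimal for every law of the coalescence time.

\section{Background on dominated CFTP}
\label{sec:background}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Markov chain, the reference chain. The step from $t$ to $t+1$ carries a random map $f_t$ of the target state space. Given the reference chain the maps are independent, and the law of $f_t$ is a fixed function of $(X_t,X_{t+1})$. We write $\omega=(X_t,f_t)_{t\in\mathbb Z}$ for this stationary path. The application supplies the following subroutines.
\begin{itemize}
\item Sample() returns a draw from the law of $X_0$.
\item Forward($x$) returns a draw of $(X_1,f_0)$ given $X_0=x$.
\item Backward($x$) returns a draw of $(X_{-1},f_{-1})$ given $X_0=x$. In Wilson's terms this is a reversed step followed by \emph{ex post facto} coupling.
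\item Start($x$) returns a bounding set, which contains the target states compatible with $x$.
\item Apply($f,S$) returns a bounding set containing $f(S)$, and returns a singleton if $S$ is one.
\item Singleton($S$) tells whether $S$ is a singleton, and if so gives its element.
\end{itemize}
The last three are deterministic. Thus a map can be stored and applied to several sets without the applications affecting one another, which plays the role of Wilson's third condition. We call all these data a \emph{system}. Ordinary CFTP is the case where the reference chain has one state.

Put $S_{s,s}=\mathrm{Start}(X_s)$ and $S_{s,t+1}=\mathrm{Apply}(f_t,S_{s,t})$. For $s<t$, the interval $[s,t]$ is \emph{coalescent} if $S_{s,t}$ is a singleton. CIAFTP rests on the fact that the state $Y_0$ of the stationary target chain, which has the desired law $\pi$, lies in $S_{s,0}$ for every $s<0$. This is the only property of $\pi$ that we use. The coalescence time, its tail and its mean are
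\[
T=\min\{t\ge1:[0,t]\text{ is coalescent}\},\qquad G(t)=\Pr[T>t],\qquad \tau=\E T .
\]
We assume $T<\infty$ almost surely. Since singletons remain singletons, any given interval of length $t\ge1$ fails to be coalescent with probability $G(t)$. Let $D=\{1,2,4,\dots\}$, and let $\hat T<2T$ be $T$ rounded up to an element of $D$. We write $\preceq$ for stochastic domination.

The usual algorithm extends the path backwards and tests $[-n,0]$ for $n=1,2,4,\dots$. If it stores the path, its expected time and memory are both $O(\tau)$. With re-readable coins it can store less, by the checkpointing idea of \citet{fill}. For instance, it may keep about $\sqrt n$ evenly spaced reference states and regenerate the stretch between two of them when that stretch is needed. This takes expected time $O(\tau)$ and expected memory $O(\sqrt\tau)$.

\section{Read-once CIAFTP with two windows}
\label{sec:protocol}

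Suppose that we have explored the path back to time $-n$, found no coalescence, and forgotten what we saw. We can replace the forgotten part by running forwards with fresh coins until we again see no coalescence. This is correct, but each value of $n$ at which we do it costs one trial on average, however unlikely it is that we get that far. The total is infinite.

The remedy is to keep a short non-coalescent piece of the path, and to begin every trial with it. The average number of trials then drops from $1$ to at most the probability that such a piece is non-coalescent.

A \emph{schedule} is a nondecreasing function $w:D\to D$ with $w(n)\le n$. For $n\in D$, \emph{epoch $n$} is the interval $[1-2n,1-n]$, and we cut it into \emph{windows} of length $w(n)$. Number all the windows $W_1,W_2,\dots$ from right to left. Let $s_i$ be the left end of $W_i$, and put $s_0=0$. Windows and epochs together are called \emph{test intervals}.

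The \emph{record} of $W_i=[s,t]$ is $R_i=(X_s,f_s,\dots,f_{t-1},X_t)$, and $R_0$ consists of $X_0$ alone. Given the records of some consecutive windows, the parts of $\omega$ to their left and to their right are independent, by the Markov property. These parts can be generated by iterating Backward and Forward from the two end states.

The protocol is shown in \fref{protocol}. It moves into the past one window at a time, and keeps only the two records it made last. We say that round $i$ is a \emph{check} if $W_i$ is coalescent or is the leftmost window of its epoch. This depends only on $i$ and $R_i$.

\begin{figure}[htb]
\begin{code}
\item WindowedCIAFTP($w$)
\item\s $R_0:=$ Sample()
\item\s \kw{for} $i:=1,2,3,\dots$
\item\s\s discard $R_{i-2}$, if there is one
\item\s\s make $R_i$ by iterating Backward from the left state of $R_{i-1}$
\item\s\s \kw{if} $W_i$ is coalescent or is the leftmost window of its epoch
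\item\s\s\s \kw{repeat} Outcome := Trial($i$) \kw{until} Outcome $\ne$ Reject
\item\s\s\s \kw{if} Outcome $\ne$ Continue \kw{then return} Outcome
\item \mbox{}
\item Trial($i$)
\item\s MainSet := Start($X_{s_i}$); \ Done := false
\item\s \kw{for} $t:=s_i$ \kw{to} $-1$
\item\s\s \kw{if} a window begins at $t$ \kw{then} WindowSet := Start($X_t$)
\item\s\s \kw{if} an epoch begins at $t$ \kw{then} EpochSet := Start($X_t$)
\item\s\s \kw{if} $f_t$ is not stored in $R_i$ or $R_{i-1}$ \kw{then} $(X_{t+1},f_t):=$ Forward($X_t$)
\item\s\s apply $f_t$ to those of the three sets that have been started
\item\s\s \kw{for} each test interval $[s,t+1]$ with $s\ge s_i$ whose set is a singleton
\item\s\s\s \kw{if} $s>s_i$ \kw{then return} Reject \kw{else} Done := true
\item\s \kw{if} Done \kw{then return} the element of MainSet \kw{else return} Continue
\end{code}
\caption{Read-once CIAFTP with schedule $w$. Every call to Sample, Forward or Backward uses fresh coins. The states and maps made within a trial are discarded as soon as they have been used. Whenever Done is set, MainSet equals the set just found to be a singleton.}
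\label{fig:protocol}
\end{figure}

To analyze the protocol we compare it with the stationary path $\omega$. Let $E_i$ be the event that in $\omega$ no test interval contained in $[s_{i-1},0]$ is coalescent. These events decrease, and $E_1$ is certain.

\begin{lemma}\label{lem:exact}
For every $i\ge1$,
\begin{equation}\label{eq:inv}
\Pr[\text{round $i$ is reached, with }(R_i,R_{i-1})\in\cdot\,]
=\Pr[E_i,\ (R_i,R_{i-1})(\omega)\in\cdot\,].
\end{equation}
The protocol halts almost surely, and its output has law $\pi$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:inv} is clear for $i=1$. Assume it for $i$, and write $R=(R_i,R_{i-1})$ and $p(R)=\Pr[E_i\mid R]$. By \eqref{eq:inv}, $p(R)>0$ almost surely when round $i$ is reached.

A trial follows a path drawn from the law of $\omega$ given $R$, and rejects exactly when that path violates $E_i$. So in a check some trial is eventually accepted, and its path has the law of $\omega$ given $R$ and $E_i$. Together with \eqref{eq:inv}, this says that $R$ and the accepted path have the law of the corresponding part of $\omega$, restricted to the event that $E_i$ holds and round $i$ is a check. The protocol halts exactly when the accepted path violates $E_{i+1}$. In that case it returns the element of $S_{s_i,0}$, which in $\omega$ is $Y_0$.

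If round $i$ is not a check, then the only test interval beginning at $s_i$ is the non-coalescent window $W_i$, so $E_i$ implies $E_{i+1}$. Combining the two cases gives
\begin{align*}
\Pr[\text{halt in round $i$, with output}\in\cdot\,]&=\Pr[E_i\setminus E_{i+1},\ Y_0\in\cdot\,],\\
\Pr[\text{round $i+1$ is reached, with }R_i\in\cdot\,]&=\Pr[E_{i+1},\ R_i(\omega)\in\cdot\,].
\end{align*}
The event $E_{i+1}$ depends only on the path to the right of $s_i$. Hence the second line and the Markov property give \eqref{eq:inv} for $i+1$.

Once $[s_{i-1},0]$ contains epoch $n$ we have $\Pr[E_i]\le G(n)$, so $\Pr[E_i]\to0$. Summing the first line over $i$ finishes the proof.
\end{proof}

\section{Performance of the protocol}
\label{sec:performance}

Let $n^*\le\infty$ be the essential supremum of $\hat T$, and define
\begin{equation}\label{eq:tauw}
\tau_w=1+\sum_{n\in D,\ n\le n^*} n\,\Pr[\hat T>w(n)] .
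\end{equation}
Note that $\Pr[\hat T>w(n)]=G(w(n))$, because $w(n)\in D$.

\begin{theorem}\label{thm:upper}
For every system and every schedule $w$, the protocol has expected time $O(\tau_w)$. It holds at most $2w(N)+O(1)$ objects, where the last epoch $N$ that it enters satisfies $N\preceq\hat T$.
\end{theorem}

By \eqref{eq:inv}, $\Pr[N>n]$ is at most the probability that epoch $n$ of $\omega$ is non-coalescent, which is $\Pr[\hat T>n]$. So $N\preceq\hat T$, and in particular no epoch beyond $n^*$ is entered. We prove the other two claims in turn.

\subsection*{Expected running time}

We count steps along the path, each of which makes a bounded number of calls. Let $\Lambda_i$ be the number of steps that a trial of round $i$ would take if it followed $\omega$. Let $C_i$ be the event that $R_i(\omega)$ makes round $i$ a check. By Wald's identity, the trials of a check with records $R$ take $\E[\Lambda_i\mid R]/p(R)$ steps on average. By \eqref{eq:inv}, the expected number of steps in the trials of round $i\ge2$ is therefore
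\begin{equation}\label{eq:wald}
\E\Big[\frac{\E[\Lambda_i\mid R]}{p(R)};\,E_i\cap C_i\Big]
=\E[\Lambda_i;\,C_i,\ p(R)>0]
\le\E[\Lambda_i;\,C_i,\ W_{i-1}\text{ is non-coalescent}].
\end{equation}
The inequality holds because $R$ includes the record of $W_{i-1}$, so that $p(R)=0$ when this window is coalescent. This is the reason for keeping the second record.

Fix an epoch $n\ge2$, write $w=w(n)$, and number its windows $1,\dots,n/w$ from the right. Every trial in this epoch has fewer than $2n$ steps. By \eqref{eq:wald}, the trials for the rightmost window cost at most $2nG(w(n/2))$. Those for the leftmost window, if it is a different one, cost at most $2nG(w)$.

Each remaining window causes a check only when it is coalescent. Let $q_h$ be the probability that, of $h+1$ consecutive intervals of length $w$, the leftmost is coalescent and the other $h$ are not. Translate these events so that their rightmost intervals coincide. They are then disjoint, so
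\[
\sum_{h\ge1}q_h\le G(w),
\]
as in the recurrence argument of \citet{kac}. Now consider a trial for window $m$, where $1<m<n/w$. It first crosses the two stored windows. It passes beyond window $m-h$ only if windows $m-1,\dots,m-h$ are all non-coalescent, and it has fewer than $n$ steps left once it leaves the epoch. So the right side of \eqref{eq:wald} is at most
\[
2wq_1+w\sum_{h=1}^{m-2}q_h+nq_{m-1}\le 3wG(w)+nq_{m-1}.
\]
The sum of these bounds over $m$ is at most $4nG(w)$.

Making and testing the records of the epoch takes at most $2n$ steps, and is done with probability $\Pr[N\ge n]\le G(n/2)\le G(w(n/2))$. Thus epoch $n$ costs at most $4nG(w(n/2))+6nG(w(n))$ steps on average. Epoch $1$ costs three steps. The total is at most $14\tau_w$.

\subsection*{Memory}

The protocol holds two records, each of at most $w(N)+2$ objects, together with three sets and the current state and map of a trial. This completes the proof of Theorem~\ref{thm:upper}.

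The protocol also uses a bounded number of counters of size $O(N)$. These take $O(\log2\tau)$ bits on average, which is the space of $O(1)$ objects as soon as an object has $\log2\tau$ bits.

\subsection*{Choosing the schedule}

For part 1 of the main result, round $\lambda$ up to a power of two and take $w(n)=\max(1,n/\lambda)$. The elements of $D$ below $T$ sum to less than $2T$, so
\[
\tau_w\le\lambda+\lambda\sum_{d\in D}d\,G(d)\le\lambda+2\lambda\tau,
\qquad \E\,w(N)\le1+2\tau/\lambda .
\]

Lighter tails allow better schedules. For $p\ge1$, let $w(n)$ be $n^{1/p}$ rounded up to a power of two. Then $w(n)<T$ implies $n<T^p$. The expected time is $O(\E T^p)$, and the memory is stochastically at most $O(T^{1/p})$.

Suppose instead that $G(t)\le\kappa e^{-t/\theta}$, with $\kappa\ge2$ and $\theta\ge1$. Let $n_0$ be $2\theta\log(\kappa\theta)$ rounded up to a power of two. Take $w(n)=1$ for $n\le n_0$, and $w(n)=n$ for $n>n_0$. For $n\ge n_0$ we have $nG(n)\le(n/\theta)e^{-n/(2\theta)}$, and the sum of this over $D$ is bounded by an absolute constant. The expected time is therefore $O(\theta\log(\kappa\theta))$, and the expected memory is $O(1)$. For comparison, the same tail bound gives the usual algorithm an expected time of $O(\theta\log\kappa)$.

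\section{Read-once CIAFTP and bounded memory}
\label{sec:bounded}

Our protocol occasionally stores many maps. Here we show that this cannot be avoided by protocols of the usual kind. Say that a protocol treats objects as \emph{opaque} if it can only copy them, compare them, discard them and pass them to the subroutines, which draw their own coins, and if its output is the element of a singleton set that it holds. It may use any amount of other memory. Wilson's read-once protocols are of this kind, and so is ours.

\begin{theorem}\label{thm:bounded}
There is a system with a reversible reference chain, and with $\E T^p<\infty$ for all $p$, on which every exact protocol that holds a bounded number of opaque objects has infinite expected time.
\end{theorem}

\begin{proof}
Take the weighted graph with vertices $0,1,2,\dots$ and ``traps'' $1',2',\dots$, as follows. For $k\ge1$ the edge $\{k-1,k\}$ has weight $2^{-k}$, the edge $\{k,k'\}$ has weight $c_k=\exp(-2^k)$, and there is a loop at $k'$ of weight $2^kc_k$. The random walk on this graph is reversible. Its stationary law $\nu$ and transition probabilities $P$ satisfy
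\[
\nu(k')\ge\gamma\,2^kc_k,\qquad P(k,k')\le2^kc_k,
\]
for a constant $\gamma>0$. A reference state is a position of the walk together with a fresh uniform label in $[0,1]$.

A target state is a finite list of reference states, or the symbol $\bot$. The map for a step from $x$ to $x'$ is written $(x,x')$. If $x'$ is at vertex $0$, it sends everything to the one-element list $(x')$. Otherwise it appends $x'$ to any list ending in $x$, and sends all other states to $\bot$. A bounding set is the whole space until a constant map is applied, and is a singleton afterwards. Thus $Y_0$ is the path since the last visit to vertex $0$, and $T$ is the first positive time at which the walk is at $0$.

Apart from its visits to traps, the walk steps down with probability $2/3$ at each positive vertex, and its starting point has a geometric tail. So the number of these steps before time $T$ has all moments. Given these steps, the $p$th moment of the delay in the trap during one stay at $k$ is $O_p(2^kc_k2^{kp})$, which is bounded in $k$. A delay caused by starting in a trap has all moments as well. By Minkowski's inequality, $\E T^p<\infty$.

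Now take an exact protocol that holds at most $m_0$ objects, and let $k\ge m_0$. With probability $\nu(k')$ its output $(x_0,\dots,x_n)$ ends in the trap $k'$. Then for some $m\ge k$ the state $x_m$ is at $k$ and $x_{m+1}$ is at $k'$. The output can only have been built by applying the maps $(x_i,x_{i+1})$ in order. Since labels are almost surely distinct, each state and each map is created by exactly one call, and cannot be recovered after all its copies are discarded.

Suppose that $(x_m,x_{m+1})$ came from a call to Backward. That call created $x_m$. The map $(x_{m-1},x_m)$ came from a different call, which did not create $x_m$, and so was a later call to Backward. By induction the maps $(x_m,x_{m+1}),\dots,(x_0,x_1)$ were created in this order, and the last call created $x_0$. All $m+1$ maps still had to be applied after that call, so they were all held at once. This is impossible, since $m\ge m_0$.

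Hence with probability at least $\nu(k')$ some call to Forward moves from $k$ to $k'$. Each call to Forward from vertex $k$ does so with probability $P(k,k')$. The expected number of calls to Forward from vertex $k$ is therefore at least $\nu(k')/P(k,k')\ge\gamma$. Summing over $k\ge m_0$ gives infinite expected time.
\end{proof}

\section{Optimality of the trade-off}
\label{sec:optimal}

The argument of \sref{bounded} leaves two ways out. A protocol might compress its objects, or it might run the subroutines on coins derived from a short stored seed and so replay them. The lower bounds in this section allow both.

\subsection*{The model}

Objects are now strings of $\ell$ bits. A \emph{black-box protocol} is any randomized algorithm that learns about the system only by calling its subroutines. It may depend on $\ell$, pass arbitrary strings to the subroutines, choose their coins, and compute without limit between calls. It is \emph{read-once} if what it does after a call depends only on the contents of its memory at that moment (including the answer), the number of calls so far, later answers, and fresh coins. We write $\Time$ for the number of calls, and $\Mem$ for the largest number of bits in memory divided by $\ell$. The protocol is \emph{exact} on a class of systems if, on each of them, it halts almost surely and its output has law $\pi$.

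\subsection*{A family of hard systems}

The following systems again have rare entrances into long delays, but their target state is a hash of the path. Fix finitely many \emph{types} $j$, each consisting of integers $1\le k_j\le L_j$ and positive rationals $a_j,b_j$, such that
\begin{equation}\label{eq:types}
a_j\ge2b_j,\qquad\sum_j(2a_j+b_j)\le1 .
\end{equation}
For large $\ell$, choose an integer $Q$ between $2^{\ell/4}$ and $2^{\ell/3}$ for which $U_j=Qa_j/k_j$ and $g_j=Qb_j/(k_jL_j)$ are all integers. Note that $k_jg_j\le U_j/2$. Write $[Q]=\{1,\dots,Q\}$. We drop the index $j$ when discussing one type.

Each type has a \emph{body} with layers $0,\dots,2k-1$. Layer $i$ has $U-g\max(0,i-k)$ \emph{sites}, and if $i\ge k$ then $g$ of them are \emph{marked}. Each marked site leads into its own \emph{tail}, a directed path of $L$ further sites. The body has at most $2Qa$ sites, and the tails have $Qb$ sites in all. We add isolated sites to bring the total over all types to $Q$.

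The \emph{initial} sites are those of layer $0$ and the isolated ones. The \emph{final} sites are the unmarked sites of a last layer, the ends of the tails, and the isolated sites. There are equally many initial and final sites. For each $r\in[Q]$, let $\sigma_r$ be a bijection from the non-final sites to the non-initial sites, of the following form. It moves marked sites and tail sites one step along their tails. It maps the unmarked sites of each layer but the last onto the next layer, according to a table.

A reference state is a pair $\xi=(x,r)$ of a site and an element of $[Q]$. The next state is $(x',r')$, where $r'$ is uniform, and $x'$ is $\sigma_r(x)$ if $x$ is not final and a uniform initial site otherwise. The uniform law is stationary. A reversed step from $(x',r')$ picks a uniform $r$, and then takes $x=\sigma_r^{-1}(x')$, or a uniform final site if $x'$ is initial.

The target space is $[Q]\cup\{*,\bot\}$. The map for the step out of $\xi=(x,r)$ is represented by $\xi$ itself. If $x$ is final, it is the constant map to $*$. Otherwise it fixes $\bot$ and sends $y\ne\bot$ to $H(y,\xi)$, where $H$ is a second table, with values in $[Q]\cup\{\bot\}$. A bounding set is the whole space until the map of a final site is applied, and is a singleton afterwards. For large $\ell$ all objects fit in $\ell$ bits.

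Our family consists of these systems, for all choices of the tables $\sigma$ and $H$. Each site has an \emph{age}, the number of steps needed to reach it from an initial site. The interval $[0,t]$ is non-coalescent exactly when the site at time $t$ has age at least $t$. Thus, for all tables,
\begin{equation}\label{eq:age}
T\text{ is distributed as }1+\text{the age of a uniform site}.
\end{equation}
This quantity is $1$ on isolated sites, at most $2k$ on a body, and at most $3L$ on a tail.

\begin{lemma}\label{lem:lower}
Fix types satisfying \eqref{eq:types}, a nondecreasing $\phi:[0,\infty)\to[0,\infty)$, and a number
\[
z<\Phi:=\max\Big(\frac13\sum_j\min\big(a_jL_j,\ b_j\phi(k_j)\big),\ \sum_jb_jk_j\Big).
\]
For all large $\ell$, every read-once black-box protocol that is exact on the family has $\E[\Time+\phi(4\Mem)]\ge z$ on some system of the family.
\end{lemma}

\begin{proof}
Suppose that the expected cost is below $z$ on every system. Each call looks up at most one table entry: a \emph{forward} lookup $\sigma_r(x)$, a \emph{backward} lookup $\sigma_r^{-1}(x')$, or a lookup of $H$. Nothing else depends on the tables. By a \emph{run} we mean the list of the lookups made by the successive calls, their answers, and the output. There are countably many runs, and we ignore those of probability zero. Changing entries that a run does not look up leaves its probability unchanged.

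Choose the bijections in $\sigma$ uniformly, and the entries of $H$ uniformly in $[Q]$, all independently. Fix a large integer $t_*$. Call a run \emph{clean} if it satisfies the following conditions.
\begin{itemize}
\item It makes at most $t_*$ calls.
\item Every lookup that reveals a new entry of $\sigma$ returns a site that occurs in no earlier lookup of either table.
\item Every lookup of a new entry $H(y,\xi)$ returns a value that differs from $y$ and from all target states occurring in earlier lookups.
\end{itemize}
During the first $t_*$ calls, each new answer is uniform on a set of at least $\min_jU_j/2-t_*$ elements, of which at most $2t_*$ are forbidden. By this and Markov's inequality, the run fails to be clean with probability at most
\[
\eta=z/t_*+o(1).
\]
Here and below, $o(1)$ is as $\ell\to\infty$ with $t_*$ fixed, uniformly over protocols.

\medskip\noindent\emph{Step 1: a clean run computes a path to its output.}
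A \emph{history} is a sequence $P=(\xi_0,\dots,\xi_{n-1})$ of states $\xi_i=(x_i,r_i)$ in which $x_0$ is initial, no $x_i$ is final, and $x_{i+1}=\sigma_{r_i}(x_i)$. The empty sequence is allowed. The \emph{value} of $P$ is $y_n$, where $y_0=*$ and $y_{i+1}=H(y_i,\xi_i)$. The states of the stationary chain from its last visit to an initial site up to, but not including, time $0$ form a history with value $Y_0$. Its law $\rho$ gives mass $Q^{-n-1}$ to each history of length $n\ge1$.

We claim that a clean run has a unique \emph{certificate}, meaning a history whose value is the output and all of whose $H$-entries were looked up. The output is not $\bot$, since $\pi(\bot)=0$ for the tables we chose. Change every entry of $H$ that the run did not look up to $\bot$. The run still has positive probability, so by exactness its output is the value of a history of the new system. This history is a certificate. For uniqueness, note that in a clean run distinct entries of $H$ have distinct answers, and that $*$ is never an answer. So only one sequence of states leads from $*$ to the output through entries that were looked up.

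Moreover, every table entry $\sigma_{r_i}(x_i)=x_{i+1}$ joining two sites of the certificate was revealed. Otherwise, besides changing $H$ as above, exchange this entry with another unrevealed entry of $\sigma_{r_i}$ in the same layer. The run remains possible, but the only sequence leading to its output is no longer a history. This contradicts exactness.

\medskip\noindent\emph{Step 2: the certificate is as random as a true history.}
We claim that for fixed tables and every history $P$,
\begin{equation}\label{eq:dom}
\Pr[\text{the run is clean, with certificate }P]\le\rho(P).
\end{equation}
For the empty history this holds because its mass is $\pi(*)$. Otherwise, suppose that some clean run has certificate $P$. The $n$ entries of $H$ along $P$ are distinct, because their sites have different ages, so $y_1,\dots,y_n$ are distinct. Change to $\bot$ every other entry of $H$ whose value is among $y_1,\dots,y_n$. No clean run with certificate $P$ looks up a changed entry, so these runs keep their probabilities. In the new system $P$ is the only history with value $y_n$. Thus $\pi(y_n)=\rho(P)$ there, and exactness gives \eqref{eq:dom}.

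Let $\mathcal L_j$ be the event that the run is clean and its certificate contains a marked site of type $j$. These events are disjoint. The histories containing such a site are those leading to a site in a tail of type $j$, so they have total mass $b_j$. Applying \eqref{eq:dom} to all the other histories, and averaging over the tables, gives
\begin{equation}\label{eq:long}
\Pr[\mathcal L_j]\ge b_j-\eta .
\end{equation}

\medskip\noindent\emph{Step 3: the marked site is reached by luck or from the future.}
Fix $j$. On $\mathcal L_j$ let $x_m$ be the marked site of the certificate, so that $m\ge k$. For $i<m$ let $e_i$ be the entry $\sigma_{r_i}(x_i)=x_{i+1}$.

Call it a \emph{hit} when, in the first $t_*$ calls, a forward lookup of a new entry returns a marked site of type $j$. For large $\ell$, each forward lookup of type $j$ in these calls is a hit with conditional probability at most $g/(U/2-t_*)\le3b/(aL)$. If $F_j$ is the number of such lookups, then
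\begin{equation}\label{eq:hit}
\Pr[\text{there is a hit}]\le\frac{3b_j}{a_jL_j}\,\E F_j .
\end{equation}

Suppose that $\mathcal L_j$ occurs with no hit. Then $e_{m-1}$ was revealed by a backward lookup, and by cleanness $x_{m-1}$ first occurred as its answer. If $m\ge2$, the entry $e_{m-2}$ involves $x_{m-1}$, so it was revealed later. That lookup was also backward, since a forward lookup would have returned the old site $x_{m-1}$. By induction, $e_{m-1},\dots,e_0$ were revealed by backward lookups in this order. Let $t$ be the call that revealed $e_0$. We describe the prefix $(\xi_0,\dots,\xi_{k-1})$ in two ways.

First, it can be read from the first $t$ calls. Call $t$ gives $\xi_0$ and $x_1$, the call in which $x_1$ first occurred gives $\xi_1$ and $x_2$, and so on. For an arbitrary run and an arbitrary $t$, let $\Pi_t$ be the sequence of length $k$ produced by this recipe, undefined if the recipe fails.

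Second, it is hashed after call $t$. Indeed, a lookup of $H(*,\xi_0)$ mentions $x_0$, so it comes after call $t$. By cleanness, each $H(y_i,\xi_i)$ with $i\ge1$ is first looked up after $H(y_{i-1},\xi_{i-1})$. Let $\mathcal F_t$ be the set of sequences of $k$ states that can be hashed, starting from $*$, using only entries looked up in calls $t+1,\dots,t_*$. If two distinct such entries have the same value, let $\mathcal F_t$ be empty instead. Then always $|\mathcal F_t|\le t_*$, since a sequence in $\mathcal F_t$ is determined by its last entry of $H$.

In summary, on $\mathcal L_j$ with no hit there is a $t\le t_*$ such that $\Pi_t$ is a prefix of the certificate and $\Pi_t\in\mathcal F_t$.

\medskip\noindent\emph{Step 4: the prefix must pass through the memory.}
Fix the tables and $t$, and let $\Sigma$ be the contents of the memory after call $t$. Since the protocol is read-once, $\Pi_t$ and $\mathcal F_t$ are independent given $\Sigma$. Call a sequence $\Pi$ \emph{heavy} if
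\[
\Pr[\Pi\in\mathcal F_t\mid\Sigma=u]\ge Q^{-1/2}
\]
for some string $u$ of at most $k\log_2Q$ bits. By conditional independence, the probability that $\Sigma$ is this short, $\Pi_t$ is not heavy, and $\Pi_t\in\mathcal F_t$ is at most $Q^{-1/2}$.

There are fewer than $2Q^k$ short strings, and each makes at most $t_*Q^{1/2}$ sequences heavy. Histories of type $j$ have length less than $3L$, so those with a given prefix of length $k$ have total mass at most $3LQ^{-k-1}$. By \eqref{eq:dom}, the probability that $\mathcal L_j$ occurs and the certificate has a heavy prefix is at most
\[
2Q^k\cdot t_*Q^{1/2}\cdot3LQ^{-k-1}=6Lt_*Q^{-1/2}.
\]
Now sum over $t\le t_*$. The probability that $\mathcal L_j$ occurs with no hit, while the memory never exceeds $k\log_2Q$ bits, is $o(1)$.

\medskip\noindent\emph{Conclusion.}
Since $\log_2Q\ge\ell/4$, using more than $k\log_2Q$ bits implies $4\Mem>k$. Combining \eqref{eq:long}, \eqref{eq:hit} and Step 4, and absorbing $o(1)$ into $\eta$, we get
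\[
b_j\le\Pr[\mathcal L_j,\ 4\Mem>k_j]+\frac{3b_j}{a_jL_j}\,\E F_j+\eta .
\]
Multiply by $\min(a_jL_j/b_j,\ \phi(k_j))$ and sum over $j$. As the $\mathcal L_j$ are disjoint and $\sum_jF_j\le\Time$,
\[
\sum_j\min\big(a_jL_j,\ b_j\phi(k_j)\big)\le\E\phi(4\Mem)+3\,\E\Time+\eta\sum_j\phi(k_j).
\]
Also $\Time\ge k_j$ on $\mathcal L_j$, so $\E\Time\ge\sum_j(b_j-\eta)k_j$. The cost averaged over the tables is therefore at least $\Phi-O(\eta)$, with a constant depending only on the types and on $\phi$. Taking $t_*$ large and then $\ell$ large makes this exceed $z$, a contradiction.
\end{proof}

\subsection*{The product of time and memory}

The following is the precise form of part 2 of the main result.

\begin{theorem}\label{thm:product}
Let $\tau\ge3$. Suppose that for arbitrarily large $\ell$ there is a read-once black-box protocol that is exact, with $\E\Time\le A$ and $\E\Mem\le B$, on all systems with $\ell$-bit objects and $\E T\le\tau$. Then $AB\ge c\tau^2$, where $c>0$ is an absolute constant.
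\end{theorem}

\begin{proof}
Let $k=\lfloor\tau/3\rfloor$. For an integer $\lambda\ge1$, take the single type with $L=\lambda k$, $a=1/3$ and $b=1/(6\lambda)$. By \eqref{eq:age}, $\E T\le2k+3Lb\le\tau$. Lemma~\ref{lem:lower} with $\lambda=1$ and $\phi=0$ gives $A\ge k/7$. For general $\lambda$ and $\phi(m)=\lambda^2m$ we have $\Phi\ge\lambda k/18$, so
\[
A+4\lambda^2B\ge\lambda k/19 .
\]
Choose $\lambda=\lceil38A/k\rceil\le45A/k$. Then $A\le\lambda k/38$, and hence $B\ge k/(152\lambda)\ge k^2/(6840A)$. Finally, $k\ge\tau/6$.
\end{proof}

\subsection*{Arbitrary laws of the coalescence time}

A user may know more about $T$ than its mean, and may care about more than the mean of the memory. We show that a suitable schedule is still as good as any protocol. Let $\mu$ be a law on $D$, and let $T_\mu$ have law $\mu$. Let the price of memory be a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(1)=0$. Write $\tau_w(\mu)$ for \eqref{eq:tauw} with $T_\mu$ in place of $\hat T$, and put
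\[
V=\inf_w\big\{\tau_w(\mu)+\E\phi(w(T_\mu))\big\}\le\infty .
\]

\begin{theorem}\label{thm:minimax}
Consider the class of systems with $T\preceq3T_\mu$.
\begin{enumerate}
\item[(a)] For every $v>V$ there is a schedule with which the protocol of \fref{protocol} has $\E[\Time/C+\phi(\Mem/C)]\le v$ throughout the class. Here $C$ is an absolute constant and, as in Theorem~\ref{thm:upper}, $\Mem$ counts objects and not counters.
\item[(b)] For every $v<V$ and all large $\ell$, every read-once black-box protocol that is exact on the systems of the class with $\ell$-bit objects has $\E[\Time+\phi(4\Mem)]\ge v/360$ on one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $w$ with $\tau_w(\mu)+\E\phi(w(T_\mu))\le v$. Use the schedule $w'(1)=w'(2)=1$, $w'(4n)=4w(n)$. Since $\hat T\preceq4T_\mu$, we have $\tau_{w'}\le4\tau_w(\mu)$ and $w'(N)\preceq4w(T_\mu)$. Now apply Theorem~\ref{thm:upper}.

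(b) In this proof $k$, $L$ and $K$ range over $D$. For $K$ at most the essential supremum of $T_\mu$, let
\[
V_K=\min_w\Big\{1+\sum_{L\le K}L\Pr[w(L)<T_\mu\le K]+\sum_{L\le K}\mu(L)\phi(w(L))\Big\}.
\]
The schedules form a compact set in the product topology. The expression in braces is continuous in $w$, and increases with $K$ to the expression defining $V$. Hence $\sup_KV_K=V$. Fix $K$ with $V_K>v$ and $\bar\tau:=\sum_{k\le K}k\mu(k)\ge1/2$.

Consider the linear program with a variable $z_{kL}\ge0$ for each pair $k\le L\le K$ with $\phi(k)>0$:
\[
\text{maximize }\sum z_{kL}\quad\text{subject to}\quad
\sum_L\frac{z_{kL}}{L}\le\mu(k),\qquad\sum_k\frac{z_{kL}}{\phi(k)}\le\mu(L).
\]
It is feasible and bounded. Let $Z$ be its value. We obtain a schedule from an optimal dual solution, and hard systems from an optimal primal one.

By duality there are $\alpha_k,\beta_L\ge0$ with $\sum_k\mu(k)\alpha_k+\sum_L\mu(L)\beta_L=Z$, such that $\alpha_k/L+\beta_L/\phi(k)\ge1$ for all the pairs above. For $L\le K$, let $w(L)$ be the largest $k\le L$ with $\alpha_k<L/2$, or $1$ if there is none. This function is nondecreasing, and extends to a schedule. The dual constraint gives $\phi(w(L))\le2\beta_L$. If $w(L)<k\le K$, then $L<k$ or $L\le2\alpha_k$, and for given $k$ such values of $L$ sum to at most $k+4\alpha_k$. Therefore
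\begin{equation}\label{eq:dual}
v<V_K\le1+\bar\tau+4Z\le3\bar\tau+4Z .
\end{equation}

Now take an optimal primal solution. For each positive $z_{kL}$, make a type $(k,L,a,b)$ with $a=a'+2b$, where $a'$ and $b$ are rationals satisfying
\[
\frac{z_{kL}}{24L}\le a'\le\frac{z_{kL}}{12L},\qquad
\frac{z_{kL}}{24\phi(k)}\le b\le\frac{z_{kL}}{12\phi(k)} .
\]
For each $k\le K$ with $\mu(k)>0$, make one more type, with $L=k$, a rational $b$ between $\mu(k)/24$ and $\mu(k)/12$, $a'=0$ and $a=2b$.

A type occupies at most a fraction $2a+b=2a'+5b$ of the sites. Charge $2a'$ to $k$ and $5b$ to $L$, with the tails included in the second charge. By the primal constraints, the total charge to any $n\in D$ is at most $(2+5+5)\mu(n)/12=\mu(n)$. So \eqref{eq:types} holds. Sites charged to $n$ have $1+\text{age}\le3n$, and isolated sites have age $0$, so \eqref{eq:age} gives $T\preceq3T_\mu$. For these types, \eqref{eq:dual} yields
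\[
\Phi\ge\max\Big(\frac{Z}{72},\frac{\bar\tau}{24}\Big)\ge\frac{3\bar\tau+4Z}{360}>\frac{v}{360},
\]
and Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\noindent\textit{Remark:} If $\mu$ has unbounded support, however thin its tail, then a hard bound $\Mem\le m$ rules out every bound on the expected time that is uniform over the class and over $\ell$. To see this, assume $m\ge1$, and let $\phi$ be $0$ on $[0,4m]$ and a constant $J$ beyond. For each $n\in D$, a schedule has either $w(n)\le4m$ or $w(n)>4m$. Hence $V\ge\min(n\Pr[T_\mu>4m],\ J\Pr[T_\mu\ge n])$, which can be made arbitrarily large.

\section{Summary and open problems}

Dominated CFTP can be run from a read-once source of randomness in finite expected time whenever its mean coalescence time is finite, and constant expected memory suffices. The best possible product of expected time and expected memory has order $\tau^2$, against order $\tau$ for independent maps. Keeping two windows of the path achieves this.

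Our bounds control only the mean of the running time. A rare check may need many trials, and it would be useful to know the best possible tail for a given amount of memory. The lower bounds concern black-box protocols, and leave room for faster methods that use the structure of a particular model, such as Wilson's method for locally stable point processes. We leave open which structural assumptions short of independence, for instance monotonicity, restore the constant-factor conclusion.

\end{document}
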